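\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On perfect mixing by flows of bounded enstrophy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ solve $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$ on the two or three dimensional torus, where $u$ is divergence free and bounded in $H^1$ uniformly in time. We prove that a nonconstant $\theta$ cannot become constant in finite time. Its $L^2$ distance from the mean has a triple exponential lower bound in dimension three. A double exponential bound holds in every dimension $d\geq2$ when $u$ is bounded in $W^{1,p}$ with $p>d-1$.
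\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be the advection-diffusion operator on $\T^d=(\R/2\pi\Z)^d$,
\[
P\theta=\partial_t\theta-\Delta\theta+u\cdot\nabla\theta ,
\]
where $u(x,t)$ is a real vector field such that, for some $\Gamma\geq1$,
\begin{equation}\label{eq:u}
\operatorname{div}u=0,\qquad \|u(\cdot,t)\|_{W^{1,p}(\T^d)}\leq\Gamma\quad\text{for a.e. }t>0 .
\end{equation}
For $p=2$ this is the enstrophy constraint of mixing theory. We ask whether such a flow can mix a scalar perfectly in finite time, that is, whether a nonconstant solution of $P\theta=0$ can become constant. After subtracting the mean, this is the question of backward uniqueness for $P$.

Without diffusion the answer is no for all $p>1$, by the work of Crippa and De Lellis \cite{CDL}; see also \cite{IKX,Se1}. With diffusion, Miles and Doering \cite{MD} studied enstrophy constrained flows numerically. Following Poon \cite{Po}, they excluded perfect mixing by a double exponential lower bound, but only when $u$ or $\nabla u$ is bounded in $L^\infty$. Rowan \cite{Ro} showed that this rate is attained by bounded fields; see also \cite{KX}. Bru\`e and Nguyen \cite{BN} pointed out that the corresponding bound is unknown for Sobolev fields. They and Seis \cite{Se2} limited the dissipation caused by such fields at small diffusivity. To our knowledge, vanishing in finite time had not been excluded under \eqref{eq:u} for any $p\leq d$, where $u$ may be unbounded. We settle the enstrophy constrained problem in dimensions two and three.

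Below, $\|\cdot\|$ is the norm of $L^2(\T^d)$, $\theta$ is the solution of $P\theta=0$ with real initial value $\theta_0\in H^1(\T^d)\setminus\{0\}$, and $\Lambda=\|\theta_0\|_{H^1}/\|\theta_0\|\geq1$.

\begin{thm}\label{thm:1}
Suppose that $d=3$ and that $u$ satisfies \eqref{eq:u} with $p=2$. Then there is $C=C(\Gamma)$ such that
\[
\|\theta(t)\|\geq\|\theta_0\|\exp\left(-(2\Lambda)^{Ce^{Ct}}\right)\qquad\text{for all }t\geq0 .
\]
In particular, if $\theta_0$ is not constant, then $\theta(t)$ is not constant for any $t$.
\end{thm}

This is an endpoint case, $p=d-1$. Above the endpoint we recover the rate known for bounded fields.

\begin{thm}\label{thm:2}
Suppose that $d\geq2$ and that $u$ satisfies \eqref{eq:u} with $d-1<p<\infty$. Then there is $C=C(d,p,\Gamma)$ such that
\[
\|\theta(t)\|\geq\|\theta_0\|\exp\left(-C\Lambda^4e^{Ct}\right)\qquad\text{for all }t\geq0 .
\]
\end{thm}

For $d=2$ this covers every $p>1$, the full range of \cite{CDL}. A diffusivity $\kappa>0$ is reduced to $1$ by rescaling time, which replaces $u$ by $u/\kappa$. Our constants therefore depend on $\kappa$, and we make no claim about the bound conjectured in \cite{BN}, whose constants do not. We do not know whether the third exponential in Theorem \ref{thm:1} is necessary.

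The proofs in \cite{Po,MD} control the Dirichlet quotient $N=\|\nabla\theta\|^2/\|\theta\|^2$, as in \cite{AN}. For bounded $u$ one has $N'\lesssim N$. If $u$ is unbounded, Sobolev's inequality gives only $N'\lesssim N^{1+\gamma}$ with $\gamma>0$, and this allows $N$ to blow up.

We improve on this in two stages. First, only frequencies near the sphere $|\xi|=\sqrt N$ matter, and a function with such frequencies has mass $O(r)$ in balls of radius $r$. Hence $u$ is tested against measures of dimension at least one, and for $p>d-1$ it has a trace on such measures. This gives Theorem \ref{thm:2}. For $H^1(\T^3)$ the trace inequality fails by a logarithm. The result is $N'\lesssim N\log^2N$ for large $N$, which still allows blow-up. The second stage removes one logarithm. We use a Carleman weight that contains a logarithmic potential, in space and time, of the enstrophy density $|\nabla u|^2$. It shows that the frequency needs time $c/\log k$ to pass from $k$ to $4k$, and the sum of these times diverges.

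Several ingredients come from earlier work. The bound on balls is a periodic form of an estimate of Agmon and H\"ormander \cite{AH}, and trace inequalities for measures are classical \cite{AdH}. Choosing the Carleman weight in terms of the solution or of the coefficients is an idea of Wolff \cite{Wo} and of Koch and Tataru \cite{KT}. The results of \cite{KT} allow unbounded drifts, but they propagate vanishing within a time slice and do not prevent a whole slice of a periodic solution from vanishing. In \eqref{eq:F} we trade gradient terms for zero order terms by means of an auxiliary function $F$, as in \cite{EF,Ng}.

Sections 2 and 3 deduce Theorems \ref{thm:1} and \ref{thm:2} from two Carleman inequalities. Section 4 proves these inequalities and the trace estimates behind them.

\section{Proof of Theorem \ref{thm:1}}

We begin with some standard facts, valid in the setting of both theorems. Since $p>d/2$, the field $u$ is bounded in $L^r$ for some $r>d$. Hence
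\begin{equation}\label{eq:sub}
\|uf\|\leq C\|f\|_{H^1},\qquad \|u\cdot\nabla f\|\leq\tfrac12\|\Delta f\|+C\|\nabla f\| .
\end{equation}
It follows that the solution is unique in the energy class, and that it belongs to $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ for every $T$. It satisfies
\begin{equation}\label{eq:energy}
\|\theta(t)\|^2+2\int_0^t\|\nabla\theta\|^2=\|\theta_0\|^2 ,
\end{equation}
so $\|\theta(t)\|$ is nonincreasing.

Given $k\geq2$, $0<\tau\leq1$ and an interval $J=[a,a+\tau]\subset[0,\infty)$, put
\begin{equation}\label{eq:lambda}
\nu(t)=ke^{(t-a)/\tau},\qquad \lambda(t)=\frac\tau2\,\nu(t)^2 .
\end{equation}
Then $\lambda'=\nu^2$, $\lambda''=2\nu^2/\tau$, and $k\leq\nu\leq ek$ on $J$. We write $\|\cdot\|_J$ for the norm of $L^2(\T^d\times J)$. A real function $w$ is \emph{admissible} if it lies in $L^2(J;H^2)\cap H^1(J;L^2)$ and vanishes near both ends of $J$.

\subsection{Growth of the decay rate}

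We show that a bound on the decay rate over one short interval gives a bound over the next.

\subsubsection{First step}

The main tool is the following Carleman inequality, proved in the Appendix.

\begin{lem}\label{lem:C1}
Let $u$ be as in Theorem \ref{thm:1}. There are positive constants $c_0,C,k_*$, depending only on $\Gamma$, with the following property. Let $k\geq k_*$, $\tau=c_0/\log k$, and let $J,\lambda$ be as in \eqref{eq:lambda}. Then there is a smooth function $\psi$ on $\T^3\times J$ with $|\psi|\leq C\log k$ such that, for $\varphi=\lambda+\psi$ and all admissible $w$,
\[
k^2\|e^\varphi w\|_J^2+4\big\|e^\varphi|u||\nabla w|\big\|_J^2\leq\|e^\varphi(\partial_t-\Delta)w\|_J^2 .
\]
\end{lem}

By the lemma and the triangle inequality,
\[
\|e^\varphi(\partial_t-\Delta)w\|_J\leq\|e^\varphi Pw\|_J+\tfrac12\|e^\varphi(\partial_t-\Delta)w\|_J .
\]
Thus $k\|e^\varphi w\|_J\leq2\|e^\varphi Pw\|_J$. Using the bound on $\psi$, we obtain $C_0=C_0(\Gamma)$ such that
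\begin{equation}\label{eq:carl}
\|e^\lambda w\|_J\leq k^{C_0}\|e^\lambda Pw\|_J\qquad\text{for all admissible }w .
\end{equation}

\subsubsection{Second step}

We now apply \eqref{eq:carl} to a time cutoff of $\theta$.

\begin{prop}\label{prop:step}
Let $k$ be sufficiently large, depending on $\Gamma$. Let $0\leq a<b<b'$, with $b-a$ and $b'-b$ in $[1/k,\tau/3]$. If
\[
\|\theta(b)\|\geq e^{-k^2(b-a)/2}\|\theta(a)\| ,
\]
then
\[
\|\theta(b')\|\geq e^{-(4k)^2(b'-b)/2}\|\theta(b)\| .
\]
\end{prop}

\begin{proof}
Take $J=[a,a+\tau]$. Choose $\zeta\in C_c^\infty(a,b'+k^{-2})$ with $\zeta=1$ on $[a+k^{-2},b']$ and $|\zeta'|\leq2k^2$. Then $w=\zeta\theta$ is admissible and $Pw=\zeta'\theta$. On the left of \eqref{eq:carl} we keep only the times in $[b-k^{-2},b]$. The norm $\|\theta(t)\|$ is nonincreasing, and $\lambda$ varies by at most $e^2$ on subintervals of $J$ of length $k^{-2}$. So for large $k$,
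\[
e^{\lambda(b)}\|\theta(b)\|\leq k^{C_0+3}\left(e^{\lambda(a)}\|\theta(a)\|+e^{\lambda(b')}\|\theta(b')\|\right).
\]
Since $\lambda(b)-\lambda(a)\geq k^2(b-a)$ and $b-a\geq1/k$, the hypothesis gives
\[
e^{\lambda(a)}\|\theta(a)\|\leq e^{-k/2}e^{\lambda(b)}\|\theta(b)\| .
\]
This term is absorbed on the left when $k$ is large. As $\lambda'\leq e^2k^2$, we are left with
\[
\|\theta(b')\|\geq\tfrac12k^{-C_0-3}e^{-e^2k^2(b'-b)}\|\theta(b)\| .
\]
Finally, $(8-e^2)k^2(b'-b)\geq k/2\geq\log(2k^{C_0+3})$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:iter}

\begin{proof}
Testing the equation against $\theta_0$ and using \eqref{eq:sub} and \eqref{eq:energy}, we find
\[
|\langle\theta(t)-\theta_0,\theta_0\rangle|\leq\int_0^t\big(\|\nabla\theta_0\|+\|u\theta_0\|\big)\|\nabla\theta\|\leq C\Lambda\sqrt t\,\|\theta_0\|^2 .
\]
Let $k_0=C'\Lambda^2$. If $C'=C'(\Gamma)$ is large, then Proposition \ref{prop:step} applies to all $k\geq k_0$, and
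\begin{equation}\label{eq:start}
\|\theta(1/k_0)\|\geq\tfrac12\|\theta_0\|\geq e^{-k_0/2}\|\theta_0\| .
\end{equation}
Write $\tau(k)=c_0/\log k$. We may also assume that $\tau(4k)\geq3/k$ for $k\geq k_0$. Define
\[
k_j=4^jk_0,\qquad t_0=0,\qquad t_1=1/k_0,\qquad t_{j+1}=t_j+\tau(k_j)/3\quad(j\geq1).
\]
Then $t_{j+1}-t_j$ and $t_{j+2}-t_{j+1}$ lie in $[1/k_j,\tau(k_j)/3]$ for every $j\geq0$. Starting from \eqref{eq:start}, Proposition \ref{prop:step} gives by induction
\[
\|\theta(t_{j+1})\|\geq e^{-k_j^2(t_{j+1}-t_j)/2}\|\theta(t_j)\|,\qquad j\geq0 .
\]
All the intervals have length at most one, so
\begin{equation}\label{eq:iter}
\|\theta(t)\|\geq e^{-k_j^2}\|\theta_0\|\qquad\text{for }0\leq t\leq t_{j+1}.
\end{equation}
For $j\geq1$,
\[
t_j\geq\frac{c_0}3\sum_{i=1}^{j-1}\frac1{\log k_i}\geq\frac{c_0}{3\log4}\,\log\frac{\log k_j}{\log k_1}.
\]
Hence $t_j\to\infty$, and $\log k_j\leq e^{Ct}\log k_1$ whenever $t\in[t_j,t_{j+1}]$. Since $k_1\leq(2\Lambda)^C$, the lower bound follows from \eqref{eq:iter}. The mean of $\theta$ is conserved, and the last assertion follows by applying the bound to $\theta$ minus its mean.
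\end{proof}

\section{Proof of Theorem \ref{thm:2}}

For $p>d-1$ the weight can depend on time alone, and the length of the interval does not shrink as $k$ grows. The next lemma is also proved in the Appendix.

\begin{lem}\label{lem:C2}
Let $u$ be as in Theorem \ref{thm:2}. There are $\tau\in(0,1]$ and $k_*$, depending only on $d,p,\Gamma$, such that if $k\geq k_*$ and $J,\lambda$ are as in \eqref{eq:lambda}, then
\[
\|e^\lambda w\|_J\leq\|e^\lambda Pw\|_J\qquad\text{for all admissible }w .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lemma \ref{lem:C2} is \eqref{eq:carl} with $C_0=0$. So Proposition \ref{prop:step} and the derivation of \eqref{eq:iter} hold with the constant function $\tau(k)=\tau$, and with constants depending on $d,p,\Gamma$. Now $t_j\geq(j-1)\tau/3$. For $t\in[t_j,t_{j+1}]$ we therefore have $k_j\leq4^{1+3t/\tau}C'\Lambda^2$, and \eqref{eq:iter} gives the result.
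\end{proof}

\begin{rem}
Both theorems give lower bounds of the same form for the mix-norm $\|\theta(t)\|_{H^{-1}}$ used in \cite{MD}. Indeed, \eqref{eq:sub} and \eqref{eq:energy} show that the adjoint evolution maps $L^2$ boundedly into $H^1$ in unit time. By duality, $\|\theta(t+1)\|\leq C\|\theta(t)\|_{H^{-1}}$. Perfect mixing is also impossible for nonconstant data in $L^2$, because the solution is then a nonconstant $H^1$ function at some small positive time.
\end{rem}

\section{Appendix}

\subsection{Some auxiliary lemmas}

The first lemma is a trace inequality for functions whose frequencies lie in a spherical shell. Implicit constants in this subsection depend only on $d$ and $p$.

\begin{lem}\label{lem:shell}
Let $d\geq2$ and $k,m\geq1$. Suppose that the Fourier coefficients of $f$ are supported in $\Sigma=\{\xi\in\Z^d:||\xi|-k|\leq m\}$.
\begin{enumerate}
\item[1.] If $d-1<p<\infty$, then $\displaystyle\int|g||f|^2\lesssim m^{1/p}\|g\|_{W^{1,p}}\|f\|^2$.
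\item[2.] If $d=3$, then $\displaystyle\int|g|^2|f|^2\lesssim m\log(k+m)\,\|g\|_{H^1}^2\|f\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\|f\|=1$, so that $d\mu=|f|^2dx$ is a probability measure. Split $\Sigma$ into disjoint sets $\Sigma_1,\dots,\Sigma_d$ with $|\xi_i|\geq|\xi|/\sqrt d$ on $\Sigma_i$, and write $f=\sum f_i$ accordingly. On a line parallel to $e_i$, the condition $|\xi_i|\geq|\xi|/\sqrt d$ defines two half-lines. Along each of them $|\xi|$ is monotone, with slope at least $1/\sqrt d$ in absolute value. So the line contains $O(m)$ points of $\Sigma_i$. In particular, $\#\Sigma\lesssim m(k+m)^{d-1}$.

By Plancherel's theorem in the other $d-1$ variables and the Cauchy--Schwarz inequality in $\xi_i$, the integral of $|f_i|^2$ over any slice $\{x_i=\mathrm{const}\}$ is $O(m)$. Therefore
\begin{equation}\label{eq:ball}
\mu(B(x,r))\lesssim mr\qquad\text{for all }x\in\T^d,\ r>0 .
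\end{equation}

Let $g=\sum_{j\geq0}g_j$ be a smooth Littlewood--Paley decomposition. We can write $g_j=K_j*g_j$, where $|K_j(x)|\lesssim2^{jd}(1+2^j|x|)^{-d-1}$ and $|x|$ is the distance to $0$ in $\T^d$. H\"older's inequality gives $|g_j|^p\lesssim|K_j|*|g_j|^p$, and \eqref{eq:ball} gives $|K_j|*\mu\lesssim2^{j(d-1)}m$. Hence, for any $1\leq p<\infty$,
\begin{equation}\label{eq:block}
\|g_j\|_{L^p(\mu)}\lesssim\big(2^{j(d-1)}m\big)^{1/p}\|g_j\|_{L^p}.
\end{equation}
Since $\|g_j\|_{L^p}\lesssim2^{-j}\|g\|_{W^{1,p}}$, these bounds are summable when $p>d-1$. As $\|g\|_{L^1(\mu)}\leq\|g\|_{L^p(\mu)}$, part 1 follows.

For part 2, let $g'$ be the sum of the $g_j$ with $2^j\leq k+m$. By \eqref{eq:block} with $p=2$ and the Cauchy--Schwarz inequality in $j$,
\[
\|g'\|_{L^2(\mu)}\lesssim\sqrt m\sum_{2^j\leq k+m}2^j\|g_j\|\lesssim\sqrt{m\log(k+m)}\,\|g\|_{H^1}.
\]
For the remainder we use $\|f\|_{L^\infty}\lesssim(\#\Sigma)^{1/2}\lesssim\sqrt m\,(k+m)$, which gives
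\[
\|g-g'\|_{L^2(\mu)}\leq\|g-g'\|\,\|f\|_{L^\infty}\lesssim\sqrt m\,\|g\|_{H^1}.\qedhere
\]
\end{proof}

To treat a general $f$, fix $1\leq m\leq k$ and put $m_i=2^im$. Let $f_0$ be the part of $f$ with frequencies $||\xi|-k|\leq m$. For $i\geq1$ let $f_i$ be the part with $m_i/2<||\xi|-k|\leq m_i$. We call this the \emph{shell decomposition} of radius $k$ and width $m$. On the spectrum of $f_i$ we have $|\xi|\leq k+m_i$, and
\begin{equation}\label{eq:symbol}
\big||\xi|^2-k^2\big|\gtrsim m_i(k+m_i)\qquad\text{if }i\geq1 .
\end{equation}

\begin{lem}\label{lem:helm}
Let $k\geq2$ and $1\leq m\leq k$. For $f\in H^2(\T^3)$ and $g\in H^1(\T^3)$,
\[
\int|g|^2\big(|\nabla f|^2+k^2|f|^2\big)\lesssim\log k\;\|g\|_{H^1}^2\Big(mk^2\|f\|^2+\frac1m\|(\Delta+k^2)f\|^2\Big).
\]
\end{lem}

\begin{proof}
Use the shell decomposition. Since $\log(k+m_i)\lesssim(1+i)\log k$, part 2 of Lemma \ref{lem:shell} gives
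\[
\big\||g||\nabla f_i|\big\|+k\|gf_i\|\lesssim\sqrt{(1+i)m_i\log k}\;\|g\|_{H^1}(k+m_i)\|f_i\| .
\]
We have $(k+m_0)\|f_0\|\leq2k\|f\|$. For $i\geq1$, \eqref{eq:symbol} gives $(k+m_i)\|f_i\|\lesssim m_i^{-1}\|(\Delta+k^2)f\|$. Summing over $i$ and squaring proves the lemma.
\end{proof}

\subsection{Proof of the Carleman inequalities}

In both proofs we translate time so that $J=[0,\tau]$. By density we may take $w$ smooth, and we extend it by zero outside $J$.

\begin{proof}[Proof of Lemma \ref{lem:C1}]
We will choose an absolute constant $K\geq1$, then $c_0=c_0(\Gamma)$, and then $k_*$. The implicit constants in this proof, as well as $C_1$ and $C_2$, are absolute. In particular they do not depend on $K$. Choose $h>0$ such that $2\pi/h$ is an integer and
\begin{equation}\label{eq:h}
\tfrac12\leq K\Gamma^2h\log k\leq1 .
\end{equation}
For large $k$, the number $h$ is small, $\tau^{-1}\leq h^{-2}$, and any fixed power of $h^{-1}$ is much smaller than $k$.

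\medskip
\emph{The weight.} Introduce the fast time $s(t)=2\int_0^t\nu$. Partition $\T^3$ into cubes $Q$ of side $h$, and write $nQ$ for the concentric cube of side $nh$. Cover $J$ by those intervals $I=s^{-1}([ih,(i+1)h))$, $i=0,1,\dots$, that meet $J$. On them $k\leq\nu\leq3k$, so
\[
\frac h{6k}\leq|I|\leq\frac h{2k}.
\]
Set
\[
e_Q(t)=\int_{3Q}|\nabla u(x,t)|^2dx,\qquad a_{Q,I}=k\log k\int_Ie_Q(t)\,dt .
\]
Since $\sum_Qe_Q\leq27\Gamma^2$, \eqref{eq:h} gives
\begin{equation}\label{eq:mass}
\sum_Qa_{Q,I}\leq\frac{14}K\qquad\text{for every }I .
\end{equation}

Write $z=(x,s)$, and let $z_{Q,I}\in\T^3\times\R$ be the center of $Q\times s(I)$. Fix $\chi\in C_c^\infty(\{|z|<1\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|z|\leq1/2$. Put
\[
\Phi(z)=\chi(z)\log(|z|^2+h^2),\qquad R(z)=\frac{\chi(z)h^2}{(|z|^2+h^2)^2},
\]
regarded as functions on $\T^3\times\R$, and define
\[
\Psi(z)=K\sum_{Q,I}a_{Q,I}\Phi(z-z_{Q,I}),\qquad\rho(z)=\sum_{Q,I}a_{Q,I}R(z-z_{Q,I}).
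\]
Our weight is $\psi(x,t)=\Psi(x,s(t))$. Functions of $z$ will always be evaluated at $(x,s(t))$. The symbols $\nabla$ and $\Delta$ refer to $x$, and $D$ refers to $z$.

On $|z|<1$ we have $|\Phi|\lesssim1+|\log(|s|+h)|$. We also have $|D^j\Phi|\lesssim(|s|+h)^{-j}$ for $1\leq j\leq4$, and $|D^jR|\lesssim(|s|+h)^{-j-2}$ for $0\leq j\leq2$. Sum first over $Q$, using \eqref{eq:mass}, and then over the $O(1/h)$ intervals that contribute at a given point. This yields
\begin{equation}\label{eq:bounds}
|\Psi|\lesssim h^{-1},\qquad|D\Psi|+|D^2\Psi|+K\rho\lesssim h^{-2},\qquad|D^4\Psi|+K|D^2\rho|\lesssim h^{-4}.
\end{equation}
With \eqref{eq:h}, the first bound gives $|\psi|\leq C\log k$.

Let $\Pi$ be a two dimensional subspace of $\R^4$ and let $z_\Pi$ be the projection of $z$ onto it. The trace over $\Pi$ of the Hessian of $\log(|z|^2+h^2)$ is
\[
\frac4{|z|^2+h^2}-\frac{4|z_\Pi|^2}{(|z|^2+h^2)^2}\geq\frac{4h^2}{(|z|^2+h^2)^2}.
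\]
Apply this to the plane spanned by the $s$-axis and a unit vector $\omega\in\R^3$. The terms of $D^2\Phi$ that contain a derivative of $\chi$ are bounded and supported in $|z|<1$. Summing as before, we get
\begin{equation}\label{eq:levi}
\Psi_{ss}+\nabla^2\Psi(\omega,\omega)\geq4K\rho-C_1h^{-1}\qquad\text{for all }|\omega|=1 .
\end{equation}

\medskip
\emph{The commutator.} Let $v=e^\varphi w$. Then $e^\varphi(\partial_t-\Delta)w=Av+Sv$, where
\[
A=\partial_t+2\nabla\psi\cdot\nabla+\Delta\psi,\qquad S=-\Delta-W,\qquad W=\nu^2+2\nu\Psi_s+|\nabla\Psi|^2 .
\]
Integration by parts gives
\begin{equation}\label{eq:comm}
2\iint Av\,Sv=4\iint\nabla^2\psi(\nabla v,\nabla v)+\iint\big(\partial_tW+2\nabla\psi\cdot\nabla W-\Delta^2\psi\big)v^2 .
\end{equation}
From \eqref{eq:bounds}, $s'=2\nu$ and $\nu'=\nu/\tau\lesssim kh^{-2}$, we obtain
\begin{equation}\label{eq:W}
|W-\nu^2|+|\nabla W|\lesssim kh^{-2}
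\end{equation}
and
\[
\partial_tW+2\nabla\psi\cdot\nabla W-\Delta^2\psi=\frac{2\nu^2}\tau+4\nu^2\Psi_{ss}+O(kh^{-4}).
\]

Let $F=4\Psi_{ss}-16K\rho+4C_1h^{-1}$. By \eqref{eq:levi}, $4\nabla^2\psi(\nabla v,\nabla v)\geq-F|\nabla v|^2$. Also $|F|\lesssim h^{-2}$ and $|\Delta F|\lesssim h^{-4}$. Multiplying $Sv$ by $Fv$ and integrating, we find
\begin{equation}\label{eq:F}
\begin{split}
\iint F|\nabla v|^2&=\iint Fv\,Sv+\iint\big(FW+\tfrac12\Delta F\big)v^2\\
&\leq\tfrac12\|Sv\|_J^2+\iint\big(F\nu^2+O(kh^{-4})\big)v^2 .
\end{split}
\end{equation}
When this is inserted in \eqref{eq:comm}, the two terms $4\nu^2\Psi_{ss}v^2$ cancel. This is the reason for the choice $s'=2\nu$. What remains is
\[
2\iint Av\,Sv\geq-\tfrac12\|Sv\|_J^2+\iint\Big(\frac{2\nu^2}\tau+16K\nu^2\rho-\frac{4C_1\nu^2}h-O(kh^{-4})\Big)v^2 .
\]
If $\tau^{-1}\geq8C_1h^{-1}$ and $k$ is large, we conclude that
\begin{equation}\label{eq:lower}
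\|e^\varphi(\partial_t-\Delta)w\|_J^2\geq\|Av\|_J^2+\tfrac12\|Sv\|_J^2+\frac{k^2}\tau\|v\|_J^2+16Kk^2\iint\rho v^2 .
\end{equation}

\medskip
\emph{The drift at a fixed time.} Put $E=|\nabla v|^2+k^2v^2$. Since $|\nabla\psi|\leq k$, we have $e^{2\varphi}|\nabla w|^2\leq2E$. Test $Sv$ against $v$ times the square of a cutoff function. Because $|W|+h^{-2}\lesssim k^2$, this gives
\begin{equation}\label{eq:cacc}
\int_{3Q}E\,dx\lesssim\int_{5Q}\big(k^2v^2+k^{-2}|Sv|^2\big)dx .
\end{equation}
Let $u_Q(t)$ be the mean of $u(\cdot,t)$ over $3Q$. By the embedding $H^1\subset L^6$, we have $|u_Q|^2\lesssim\Gamma^2h^{-1}$. Hence
\begin{equation}\label{eq:mean}
\sum_Q\int_J\int_Q|u_Q|^2E\lesssim\Gamma^2h^{-1}\big(k^2\|v\|_J^2+k^{-2}\|Sv\|_J^2\big).
\end{equation}

To estimate $u-u_Q$, take a cutoff $\eta$ supported in $3Q$, with $\eta=1$ on $Q$ and $|\nabla^j\eta|\lesssim h^{-j}$ for $j\leq2$. Put $g=\eta(u-u_Q)$ and $f=\eta v$. By Poincar\'e's inequality, $\|g\|_{H^1}^2\lesssim e_Q(t)$. Define $k_Q>0$ by letting $k_Q^2$ be the value of $W(\cdot,t)$ at the center of $Q$. By \eqref{eq:W}, $k_Q$ is comparable to $k$, and $|W-k_Q^2|\lesssim kh^{-1}$ on $3Q$. Now
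\[
(\Delta+k_Q^2)f=-\eta Sv+(k_Q^2-W)\eta v+2\nabla\eta\cdot\nabla v+v\Delta\eta ,
\]
so \eqref{eq:cacc} gives
\[
\|(\Delta+k_Q^2)f\|^2\lesssim\int_{5Q}\big(|Sv|^2+h^{-2}k^2v^2\big)dx .
\]
Lemma \ref{lem:helm}, with radius $k_Q$ and $m=1/h$, therefore yields
\begin{equation}\label{eq:osc}
\int_Q|u-u_Q|^2E\,dx\lesssim e_Q(t)\log k\,\Big(\frac{k^2}h\int_{5Q}v^2dx+h\int_{5Q}|Sv|^2dx\Big).
\end{equation}
Summed over $Q$ and integrated in time, the second term contributes $O(\Gamma^2h\log k)\|Sv\|_J^2$. By \eqref{eq:h} this is $O(K^{-1})\|Sv\|_J^2$.

\medskip
\emph{Averaging in time.} The weight records only the averages of $e_Q$ over the intervals $I$, and $u$ has no regularity in time. For the first term of \eqref{eq:osc} we use instead the time regularity of the local mass of $v$. Take $0\leq\sigma\leq1$ supported in $7Q$, with $\sigma=1$ on $5Q$ and $|\nabla\sigma|\lesssim h^{-1}$. By the definition of $A$,
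\[
\frac d{dt}\int\sigma v^2dx=2\int\sigma v\,Av\,dx+2\int(\nabla\sigma\cdot\nabla\psi)v^2dx .
\]
Here $|\nabla\sigma\cdot\nabla\psi|\lesssim h^{-3}\leq k/h$. As $|I|$ is comparable to $h/k$, it follows that
\[
\sup_{t\in I}\int_{5Q}v^2dx\lesssim\frac kh\iint_{7Q\times I}v^2+\frac hk\iint_{7Q\times I}|Av|^2 .
\]
By the definition of $a_{Q,I}$, we deduce
\[
\int_Ie_Q(t)\log k\;\frac{k^2}h\int_{5Q}v^2dx\,dt\lesssim a_{Q,I}\iint_{7Q\times I}\Big(\frac{k^2}{h^2}v^2+|Av|^2\Big).
\]
On $7Q\times I$ we have $R(z-z_{Q,I})\gtrsim h^{-2}$. Using this and \eqref{eq:mass}, the sum of the right hand sides over $Q$ and $I$ is at most a constant times
\[
k^2\iint\rho v^2+K^{-1}\|Av\|_J^2 .
\]

\medskip
\emph{Choice of the constants.} Combining the last bound with \eqref{eq:mean} and \eqref{eq:osc}, we get an absolute constant $C_2\geq1$ such that
\begin{align*}
\big\|e^\varphi|u||\nabla w|\big\|_J^2\leq C_2\Big(&\frac{\Gamma^2k^2}h\|v\|_J^2+\frac{\Gamma^2}{hk^2}\|Sv\|_J^2\\
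&+\frac{\|Sv\|_J^2+\|Av\|_J^2}K+k^2\iint\rho v^2\Big).
\end{align*}
Take $K=16C_2$. By \eqref{eq:h}, $\tau^{-1}\geq(2c_0K\Gamma^2h)^{-1}$. So we can choose $c_0=c_0(\Gamma)$ small enough that
\[
\tau^{-1}\geq1+(8C_1+4C_2\Gamma^2)h^{-1}.
\]
Finally, take $k_*$ large enough for the preceding steps and for $4C_2\Gamma^2h^{-1}k^{-2}\leq1/4$. Then $k^2\|v\|_J^2+4\|e^\varphi|u||\nabla w|\|_J^2$ is at most the right hand side of \eqref{eq:lower}, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C2}]
Implicit constants now depend only on $d$ and $p$. Put $\tau=M^{-2}$, with $M\geq1$ to be chosen, and let $k\geq M$. For $v=e^\lambda w$ we have
\[
e^\lambda Pw=\partial_tv+Sv+u\cdot\nabla v,\qquad S=-\Delta-\nu^2 .
\]
We test this against $Bv$, where $B(t)=\tanh(S/(kM))$. This is a self-adjoint Fourier multiplier of norm at most one, and
\[
-\tfrac12B'=\frac{\nu^2}{\tau kM}\operatorname{sech}^2\frac S{kM}\geq kM\operatorname{sech}^2\frac S{kM}.
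\]
Since $y\tanh y+\operatorname{sech}^2y\gtrsim1+|y|$ for real $y$, we obtain
\begin{equation}\label{eq:pos}
\int_J\langle\partial_tv+Sv,Bv\rangle\,dt=\int_J\big\langle(SB-\tfrac12B')v,v\big\rangle\,dt\gtrsim\int_JX^2dt,
\end{equation}
where $X(t)^2=\langle(kM+|S|)v,v\rangle$.

At a fixed time, let $v=\sum v_i$ be the shell decomposition of radius $\nu(t)$ and width $M$, so that $m_i=2^iM$. By \eqref{eq:symbol} for $i\geq1$, and by $M\leq k$ for $i=0$,
\[
\|v_i\|\lesssim\big(m_i(k+m_i)\big)^{-1/2}X .
\]
Because $\operatorname{div}u=0$, the derivative in $\langle u\cdot\nabla v_i,Bv_j\rangle$ can be placed on either factor. We put it on the factor with the smaller index. Then we apply the Cauchy--Schwarz inequality with respect to $|u|\,dx$, followed by part 1 of Lemma \ref{lem:shell}:
\begin{align*}
|\langle u\cdot\nabla v_i,Bv_j\rangle|&\lesssim\Gamma(m_im_j)^{\frac1{2p}}\min(k+m_i,k+m_j)\,\|v_i\|\,\|v_j\|\\
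&\lesssim\Gamma(m_im_j)^{-\frac12(1-\frac1p)}X^2 .
\end{align*}
Since $p>1$, we can sum over $i$ and $j$ to get
\[
|\langle u\cdot\nabla v,Bv\rangle|\lesssim\Gamma M^{-(1-1/p)}X^2 .
\]
Choose $M=(C\Gamma)^{p/(p-1)}$ with $C=C(d,p)$ large. Then this term is absorbed by \eqref{eq:pos}, and
\[
kM\|v\|_J^2\leq\int_JX^2dt\lesssim\|e^\lambda Pw\|_J\|v\|_J .
\]
The lemma follows for large $k$.
\end{proof}

\end{document}
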